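\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\first}{\mathsf{first}}
\newcommand{\fo}{\textsf{FO}\xspace}
\newcommand{\foc}{\textsf{FO$+$C}\xspace}
\newcommand{\mso}{\textsf{MSO}\xspace}
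\newcommand{\emso}{\textsf{EMSO}\xspace}
\newcommand{\cmso}{\textsf{CMSO}\xspace}

\title{Transducing Optimal Clique-Decompositions of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Geniet, Ghasemi, and Kant\'e gave a first-order transduction that decomposes tournaments of bounded linear clique-width, and left open whether counting modulo~2 is enough to handle bounded clique-width. We prove that it is, and that in both cases the output can have optimal width. For a hereditary class of bounded clique-width, counting can be avoided exactly when the class excludes an iterated directed triangle. This is also exactly when \textsf{CMSO} and existential \textsf{MSO} are equivalent over the class.
\end{abstract}
\maketitle

\section{Introduction}
Monadic second-order (\mso) transductions can construct tree-decompositions for graphs of bounded tree-width~\cite{BP16}, and even decompositions of optimal width~\cite{BP22}. For dense graphs, after the cases of bounded linear clique-width~\cite{BGP} and of rank-width two~\cite{Kal}, a recent preprint of Siebertz establishes the following.

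\begin{theorem}[\cite{Sie}]\label{thm:siebertz}
For every~$k$, there are~$k'$ and an \mso transduction that maps each graph of clique-width at most~$k$ to at least one of its clique-decompositions of width at most~$k'$, and to nothing else.
\end{theorem}

Geniet, Ghasemi, and Kant\'e had shown that for \emph{tournaments}, the orientations of complete graphs, first-order (\fo) logic is enough in the linear case.

\begin{theorem}[\cite{GGK}]\label{thm:ggk}
For every~$k$, there are~$k'$ and an \fo transduction that maps each tournament of linear clique-width at most~$k$ to at least one of its linear clique-decompositions of width at most~$k'$, and to nothing else.
\end{theorem}

The word `linear' cannot simply be removed from this statement. Let $\Delta(A,B,C)$ be the tournament made of disjoint copies of $A,B,C$ with all edges directed from~$A$ to~$B$, from~$B$ to~$C$, and from~$C$ to~$A$. The \emph{iterated triangles} are the one-vertex tournament~$\Delta_0$ and $\Delta_{d+1}=\Delta(\Delta_d,\Delta_d,\Delta_d)$. They have clique-width at most~3, yet by an unpublished argument of Boja\'nczyk reported in~\cite{GGK}, no \fo transduction decomposes all of them. It was left open in~\cite{GGK} whether the logic \foc, which adds counting modulo~2 to \fo, can decompose all tournaments of bounded clique-width, or at least order their vertices.

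We answer both questions positively, and also remove the loss from~$k$ to~$k'$ present in the two theorems above.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Given~$k$, one can compute an \foc transduction~$\Phi$ such that for every tournament~$T$,
\begin{enumerate}
\item if $T$ has clique-width at most~$k$, then $\Phi$ has an output on~$T$, and
\item all outputs of~$\Phi$ on~$T$ are clique-decompositions of~$T$ of width at most~$k$.
\end{enumerate}
\end{restatable}

Iterated triangles turn out to be the only reason to count. In particular, Theorem~\ref{thm:ggk} holds with $k'=k$.

\begin{restatable}{theorem}{fothm}\label{thm:fo}
Given~$k$ and~$d$, one can compute \fo transductions $\Phi',\Phi''$ whose outputs on any tournament~$T$ are clique-decompositions of~$T$ of width at most~$k$, and such that
\begin{enumerate}
\item $\Phi'$ has an output if $T$ has clique-width at most~$k$ and contains no copy of~$\Delta_d$, and
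\item $\Phi''$ has an output if $T$ has linear clique-width at most~$k$, and all its outputs are linear.
\end{enumerate}
\end{restatable}

The proofs use neither Theorem~\ref{thm:siebertz} nor Theorem~\ref{thm:ggk}. They have three steps.
\begin{enumerate}
\item In a tournament, \fo can quantify over vertex sets of bounded cut-rank. Such sets have descriptions in terms of reachability in general~\cite{lowrank,OS}; in tournaments, paths of length two suffice. A definable laminar family of such sets can then be turned into a tree. With counting, this follows an idea from~\cite{Boj23,CGKKK}. Without counting, we show that it can be done when some~$\Delta_d$ is excluded.
\item We construct a rank-decomposition in~$k$ stages. Stage~$j$ splits along cuts of rank~$j$ whose two sides are large, until no such cut remains. These splits do not increase the width, by the theory of titanic sets~\cite{RS,HO}, which Korhonen and Oum~\cite{KO} exploit algorithmically in a similar way. Our task is to choose all the cuts of a stage by boundedly many formulas.
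\item We prove that some optimal clique-decomposition alternates only a bounded number of times across each cut of this rank-decomposition, and is therefore definable from it. The statement is modelled on the dealternation lemmas for tree-width~\cite{BP22} and rank-width~\cite{KS}, which go back to~\cite{BK}. Colcombet's theorem~\cite{Col} makes the definition first-order.
\end{enumerate}

A consequence of Theorem~\ref{thm:ggk} drawn in~\cite{GGK} is that \mso with modular counting (\cmso) collapses to existential \mso (\emso) on tournaments of bounded linear clique-width. We determine how far both results extend within bounded clique-width. Say that a transduction \emph{yields} objects of some kind on~$T$ if it has an output on~$T$, and all its outputs are of that kind.

\begin{restatable}{theorem}{dichotomy}\label{thm:dichotomy}
For a hereditary class~$\Cc$ of tournaments of bounded clique-width, the following are equivalent.
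\begin{enumerate}
\item Some~$\Delta_d$ is not in~$\Cc$.
\item For every~$k$, an \fo transduction yields clique-decompositions of width at most~$k$ on all $T\in\Cc$ of clique-width at most~$k$.
\item For some~$k'$, an \fo transduction yields clique-decompositions of width at most~$k'$ on all $T\in\Cc$.
\item An \fo transduction yields linear orderings of the vertices on all $T\in\Cc$.
\item Every \cmso sentence is equivalent over~$\Cc$ to an \emso sentence.
\item Having an even number of vertices is \emso definable over~$\Cc$.
\end{enumerate}
\end{restatable}

The necessity of~(1) for~(3) and~(4) is Boja\'nczyk's result mentioned above. We prove the stronger fact that~(1) is necessary for~(6).

Two questions are not addressed here. The problem from~\cite{GGK} of which logics can order which tournaments also makes sense for unbounded clique-width. Moreover, our proof of optimality uses a description of clique-width that is specific to tournaments, so it does not give $k'=k$ in Theorem~\ref{thm:siebertz}.

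\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:small}, \ref{sec:rank}, and~\ref{sec:optimal} carry out the three steps above. Section~\ref{sec:final} assembles them into Theorems~\ref{thm:main} and~\ref{thm:fo}, and then proves Theorem~\ref{thm:dichotomy}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $k\ge1$ is an integer, $[k]=\{1,\dots,k\}$, and $T=(V,E)$ is a finite non-empty tournament. We write $u\to v$ for $(u,v)\in E$. Two disjoint vertex sets are \emph{homogeneous} if all edges between them have the same direction. A class of tournaments is \emph{hereditary} if it is closed under isomorphism and induced subtournaments.

Two sets \emph{overlap} if they intersect and neither contains the other. A \emph{laminar family} on~$V$ is a family of non-empty, pairwise non-overlapping subsets that includes~$V$ and all singletons. It forms a rooted tree under inclusion. It is a \emph{hierarchy} if every member other than a singleton has exactly two children. A hierarchy is \emph{linear} if among any two siblings, one is a singleton.

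\subsection{Clique-width and rank-width}
A \emph{$k$-expression}~\cite{CO} builds a directed graph from single vertices with labels in~$[k]$. It uses disjoint union and two kinds of unary operations: adding all edges from label~$i$ to a label $j\ne i$, and changing label~$i$ into~$j$. The vertex sets of its subexpressions form a hierarchy, and the expression is \emph{linear} if this hierarchy is. The \emph{(linear) clique-width} of~$T$ is the least~$k$ for which a (linear) $k$-expression builds~$T$.

By a \emph{clique-decomposition of width at most~$k$} we mean a $k$-expression in which each union is followed by at most~$k^2$ unary operations, and no other unary operations occur. This normal form loses nothing, by Lemma~\ref{lem:cw} below. It lets us view the expression as a binary tree over a finite alphabet, with the unary operations recorded at the union nodes. Trees are always encoded with their ancestor relation.

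For $X\subseteq V$, two vertices of~$X$ are in the same \emph{class of~$X$} if they have the same out-neighbours in $V\setminus X$. Let $\mu(X)$ be the number of classes of~$X$. We often use two immediate facts. If $X\subseteq X'$, each class of~$X$ lies within a class of~$X'$. If $X$ and~$X'$ are disjoint, each class of~$X$ is homogeneous with each class of~$X'$. The \emph{width} of a hierarchy is the maximum of $\mu(Z_1)+\mu(Z_2)$ over pairs of siblings $Z_1,Z_2$.

\begin{lemma}\label{lem:cw}
The hierarchy of a $k$-expression for~$T$ has width at most~$k$. Conversely, every hierarchy of width at most~$k$ is the hierarchy of a clique-decomposition of~$T$ of width at most~$k$.
\end{lemma}
\begin{proof}
Consider the union of~$Z_1$ and~$Z_2$ in an expression. Vertices of~$Z_i$ with the same label are in the same class of~$Z_i$. No label occurs on both sides, since the two vertices carrying it could never be joined. Thus $\mu(Z_1)+\mu(Z_2)\le k$.

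For the converse, we show by induction that each member~$Z$ can be built with any prescribed injective labelling of its classes. Let $Z_1,Z_2$ be its children. Inside each class of~$Z$, pick one class of~$Z_1$ or~$Z_2$ and give it the prescribed label. Give distinct unused labels to the other classes of~$Z_1$ and~$Z_2$. Build both children, take their union, and add the edges between them, one pair of classes at a time. Finally, relabel the classes that were not picked. This takes at most $k(k-1)+k$ unary operations.
\end{proof}

\begin{lemma}\label{lem:linear-free}
A tournament of linear clique-width at most~$k$ contains no copy of~$\Delta_k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cw}, the tournament has a vertex ordering whose proper prefixes have at most $k-1$ classes, and so do its induced subtournaments. We show that for $d\ge1$, every ordering of~$\Delta_d$ has a non-empty proper prefix with at least~$d$ classes. This is clear for $d=1$.

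Given an ordering of~$\Delta_{d+1}$, choose for each of the three copies of~$\Delta_d$ a prefix whose restriction to that copy is as claimed. Let~$Z$ be the median of the three prefixes, chosen for the copy~$A$. Then~$Z$ contains a vertex~$v$ of a second copy and misses a vertex~$w$ of the third. Every vertex of~$A$ forms a directed triangle with $v,w$, so~$w$ distinguishes it from~$v$. Hence $\mu(Z)\ge d+1$.
\end{proof}

Following~\cite{KR}, consider the matrix over $\mathbb F_4=\{0,1,\omega,\omega^2\}$ whose entry $(u,v)$ is~$\omega$ if $u\to v$ and~$\omega^2$ if $v\to u$. The \emph{rank} $\rk(X)$ of $X\subseteq V$ is the rank of the submatrix with rows~$X$ and columns $V\setminus X$. A row is determined by its entries in a basis of columns, so
\begin{equation}\label{eq:rk-mu}
\rk(X)\le\mu(X)\le2^{\rk(X)}.
\end{equation}

A \emph{connectivity function} on a finite set~$U$ is a map $f:2^U\to\mathbb N$ with $f(\emptyset)=0$ and $f(X)=f(U\setminus X)$ that satisfies the first, and hence the second, of the inequalities
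\begin{align}
f(X\cap Y)+f(X\cup Y)&\le f(X)+f(Y),\label{eq:sub}\\
f(X\setminus Y)+f(Y\setminus X)&\le f(X)+f(Y).\label{eq:posi}
\end{align}
We call $f(X)$ the \emph{order} of~$X$. A \emph{decomposition} of~$U$ is an unrooted tree with leaf set~$U$ and no node of degree~2. Each edge \emph{displays} the two sets of leaves that it separates, and the \emph{width} is the largest order of a displayed set. In a \emph{branch-decomposition}, all internal nodes have degree~3. The \emph{branch-width} of~$f$ is the least width of a branch-decomposition. Recall that for any set~$Y$ of at least two leaves of a branch-decomposition, some edge has at least $|Y|/3$ of them on each side.

The function~$\rk$ is a connectivity function~\cite{KR}, and its branch-width is the \emph{rank-width} of~$T$. By Lemma~\ref{lem:cw} and~\eqref{eq:rk-mu}, rank-width is at most clique-width.

\subsection{Logic and transductions}
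The logic \foc extends \fo with the quantifier `there is an even number of~$x$ such that'. An \emso sentence has the form $\exists X_1\dots\exists X_n\,\psi$, with set variables~$X_i$ and $\psi$ in \fo.

As in~\cite{GGK}, an \fo or \foc \emph{transduction} is a composition of the following operations: taking a fixed number of copies of the structure, non-deterministically adding unary predicates (\emph{guessing colours}), filtering by a sentence, defining new relations by formulas, and restricting the universe by a formula. We use \emph{backwards translation}~\cite{CE,GGK}: for an \fo transduction and an \emso sentence, the inputs for which some output satisfies the sentence are \emso definable. The same substitution argument applies when \fo is replaced by \foc in both the transduction and the sentences.

We need Colcombet's theorem in the following form.

\begin{theorem}[\cite{Col}]\label{thm:colcombet}
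Given an \mso formula $\phi(x_1,\dots,x_r)$ on finite labelled binary trees, one can compute an \fo transduction whose only output on a tree is that tree extended with the relation defined by~$\phi$.
\end{theorem}

The statement in~\cite{Col} is that $\phi$ is equivalent to an \fo formula using the ancestor relation and some \mso definable unary predicates. A transduction can guess these predicates, and verify them by guessing the run of a tree automaton.

For a laminar family~$\Lc$ on~$V$, let $(T,\Lc)$ be the structure with universe~$\Lc$, the inclusion relation, and the relation~$E$ on the singletons, which we identify with the vertices. A transduction \emph{produces} a structure if that structure is among its outputs. Until Section~\ref{sec:final} we ignore the other outputs, except that every run keeps a marked copy of~$V$ with the relation~$E$. We assume $|V|\ge3$, since smaller tournaments can be treated by separate formulas.

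\section{Sets of small rank and first-order logic}\label{sec:small}
\subsection{Quantifying over sets of small rank}
\begin{lemma}\label{lem:quantify}
Given~$k$, one can compute an \fo formula $\theta(x;\bar y)$ such that in every tournament, every set of rank at most~$k$ equals $\{v:T\models\theta(v;\bar a)\}$ for some tuple of vertices~$\bar a$.
\end{lemma}
\begin{proof}
Let $\rk(X)\le k$. Let~$P$ consist of one vertex from each class of~$X$ and each class of $V\setminus X$, so that $|P|\le2^{k+1}$. Partition $V\setminus P$ into \emph{cells} according to the out-neighbourhood in~$P$. For a cell~$C$, the choice of~$P$ ensures that $C\cap X$ lies within one class of~$X$, and $C\setminus X$ within one class of $V\setminus X$. These two sets are thus homogeneous.

Suppose both are non-empty, and let~$H$ be the one that receives all the edges between them. A vertex~$z$ of maximum out-degree in $T[H]$ reaches every vertex of~$H$ by a path of length at most two in $T[H]$. As no edge goes from~$H$ to $C\setminus H$, the set~$H$ consists exactly of the vertices reachable from~$z$ in at most two steps within~$C$.

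Therefore each $C\cap X$ is one of $\emptyset$, $C$, $H$, $C\setminus H$, and is definable from~$P$ and one more vertex. It follows that~$X$ is defined, with parameters, by a formula from a finite list depending only on~$k$. Equalities between additional parameters can select the formula from the list.
\end{proof}

For fixed~$i$, the condition $\rk(X)=i$ is first-order, as it concerns determinants of bounded size. We may thus quantify over sets of rank at most~$k$ in \fo formulas.

A family \emph{shatters} a set~$W$ if every subset of~$W$ is the intersection of~$W$ with a member of the family. From now on, let $b=2^{2^{k+1}+1}$.

\begin{lemma}\label{lem:shatter}
The sets of rank at most~$k$ shatter no set of more than~$b$ vertices.
\end{lemma}
\begin{proof}
Any $2^n$ vertices contain a transitive subtournament on $n+1$ vertices. So any~$b$ vertices contain a transitive subtournament $v_1\to\dots\to v_{2m}$ with $m=2^k+1$. A set containing exactly the~$v_i$ of odd index has at least~$m$ classes, hence rank more than~$k$.
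\end{proof}

\subsection{From laminar families to trees}
A formula $\lambda(x;\bar y)$ \emph{defines} the family of non-empty sets $\{v:\lambda(v;\bar a)\}$, where~$\bar a$ ranges over all tuples. To colour the members of such a family, we must first make them elements of the structure. This is the only place where counting is used.

\begin{lemma}\label{lem:tree}
Given~$k$ and an \fo formula~$\lambda$, one can compute an \foc transduction with the following property. If the input is a structure containing~$T$ in which $\lambda$ defines a laminar family~$\Lc$ on~$V$, all of whose members have rank at most~$k$, then the transduction produces $(T,\Lc)$. Given also~$d$, one can compute an \fo transduction that does the same whenever $T$ contains no copy of~$\Delta_d$.
\end{lemma}
\begin{proof}
It suffices to find boundedly many partial maps $g:V\to\Lc$ whose images cover all non-singleton members, such that `$w\in g(v)$' is definable after guessing colours. Indeed, we then add a copy of~$V$ for each map, and keep exactly one preimage of each non-singleton member, marked by a further colour. Inclusion between the corresponding members is definable.

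\emph{With counting} (compare~\cite{Boj23,CGKKK}). We give each $X\in\Lc$ a non-zero weight $w(X)\in(\mathbb Z/2\mathbb Z)^2$, so that the weights of the children of~$X$ sum to $w(X)$ and are not all equal. Proceed from the root. If $X$ has an odd number of children, one gets the weight $w(X)$ and the others share a different weight. If the number is even, two get the two non-zero values other than $w(X)$, and the others share any weight.

Guess the weights of the singletons. Then $w(X)=\sum_{v\in X}w(\{v\})$ is definable by counting modulo~2. Fix an ordering of the weights, and call a child \emph{light} if no sibling has smaller weight. Let $g(v)$ be the parent, if any, of the smallest non-light member containing~$v$. Every non-singleton member~$X$ is in the image of~$g$: go to a non-light child of~$X$, then descend through light children to a leaf.

\emph{Without counting.} The \emph{height} of $X\in\Lc$ is the largest~$h$ such that a class of~$X$ contains a copy of~$\Delta_h$; such classes are \emph{heavy}. Heights are less than~$d$ and do not decrease towards the root. The \emph{top} of~$X$ is its largest ancestor of the same height, possibly~$X$ itself. Distinct tops of the same height are disjoint.

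Number the at most~$2^k$ classes of each top. Guess the set $C_{h,i}$, defined as the union of the $i$th classes of all tops of height~$h$. Let $\Lc_{h,i}$ consist of the members of height~$h$ with a heavy class inside $C_{h,i}$. These families are \fo definable and cover~$\Lc$. Since classes only grow towards the root, a member of~$\Lc$ lying between two members of $\Lc_{h,i}$ is itself in $\Lc_{h,i}$. We fix $h,i$ and cover $\Lc_{h,i}$ by two maps.

In each minimal member of $\Lc_{h,i}$, choose a heavy class inside $C_{h,i}$ and a vertex in that class. Guess the set~$M$ of chosen vertices. For $X\in\Lc_{h,i}$, the tournament on $M\cap X$ is non-empty, and we claim that it is transitive. The chosen classes belong to disjoint members, so they are pairwise homogeneous. A directed triangle in $M\cap X$ would thus give a copy of~$\Delta_{h+1}$ within the $i$th class of the top of~$X$, whose height is only~$h$. Let $\first(X)$ be the source of $T[M\cap X]$.

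Let $g(v)$ be the smallest member of $\Lc_{h,i}$ containing~$v$. For $v\in M$, let $g'(v)$ be the smallest $X\in\Lc_{h,i}$ containing~$v$ with $\first(X)\ne v$. Consider a non-singleton $X\in\Lc_{h,i}$. If it has a child $Y\notin\Lc_{h,i}$, then no descendant of~$Y$ is in $\Lc_{h,i}$, and $X=g(v)$ for any $v\in Y$. Otherwise, take a child~$Y$ not containing $\first(X)$. Then $X=g'(\first(Y))$.
\end{proof}

\section{Transducing a rank-decomposition}\label{sec:rank}
The goal of this section is the analogue of our main theorem for rank-width, already with optimal width.

\begin{theorem}\label{thm:rank}
Given~$k$, one can compute an \foc transduction which, on any tournament~$T$ of rank-width at most~$k$, produces $(T,\Lc)$ for some hierarchy~$\Lc$ whose members have rank at most~$k$. Given also~$d$, one can compute an \fo transduction that does the same whenever $T$ contains no copy of~$\Delta_d$.
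\end{theorem}

\subsection{Systems and rounds}
A \emph{system} $(U,f)$ is a set with at least three elements and a connectivity function on it, such that the sets of order at most~$k$ shatter no set of more than~$b$ elements. By Lemma~\ref{lem:shatter}, $(V,\rk)$ is a system.

To \emph{contract} a subset of~$U$ is to make it a single element, keeping the orders of the sets that do not split it. Deleting an internal node of a decomposition partitions~$U$ into at least three displayed sets. Contracting all of them gives a system, the \emph{torso} of that node. We identify a subset of a torso with the corresponding subset of~$U$, but its size is always counted in the system under discussion.

A family of non-empty proper subsets of~$U$ is \emph{cross-free} if any two overlapping members have union~$U$. To \emph{display} it is to form the unique decomposition whose displayed sets are its members, the singletons, and the complements of these. Displaying the empty family gives a star.

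A \emph{local formula} is evaluated in a system with coloured elements. It may quantify over elements and over sets of order at most~$k$, and test colours, equality, membership, and $f(X)=i$ for $i\le k$. A \emph{round} is a local formula $\chi(X)$. We \emph{apply} it to a system by choosing a colouring in which the sets of order at most~$k$ satisfying~$\chi$ form a cross-free family, and displaying that family. We apply it to a decomposition by applying it to every torso, with independently chosen colourings, and replacing each node by the resulting tree. The new torsos are then the torsos of these trees. Since colours can select one of finitely many formulas, a round may treat different torsos according to different cases.

Fix $v_0\in V$. We encode a decomposition~$D$ of $(V,\rk)$ by the laminar family~$\Lc_D$ consisting of~$V$, $\{v_0\}$, and the displayed sets avoiding~$v_0$. If $D$ is a branch-decomposition, then $\Lc_D$ is a hierarchy.

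\begin{lemma}\label{lem:simulate}
Given a round, one can compute an \foc transduction that produces $(T,\Lc_{D'})$ from $(T,\Lc_D)$ whenever $D$ has width at most~$k$ and $D'$ results from applying the round to~$D$. For tournaments with no copy of a given~$\Delta_d$, an \fo transduction suffices.
\end{lemma}
\begin{proof}
Internal nodes of~$D$ correspond to the non-singleton members $X\ne V$ of~$\Lc_D$. The elements of the torso are the children of~$X$ and the set $V\setminus X$. Guess all the colourings at once, storing the colours of a child at that child, and those of $V\setminus X$ at~$X$ in separate predicates.

A set of order at most~$k$ in the torso is a vertex set of rank at most~$k$ that splits none of these elements. By Lemma~\ref{lem:quantify}, local formulas therefore translate into \fo formulas with~$X$ as a parameter. Hence $\Lc_{D'}$ is \fo definable, and Lemma~\ref{lem:tree} applies.
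\end{proof}

\subsection{Main induction}
A system is \emph{$(s,j)$-unbreakable} if every set~$X$ of order at most~$j$ satisfies $|X|\le s$ or $|U\setminus X|\le s$. The next lemma, proved in Section~\ref{sec:stage}, increases~$j$ by one.

\begin{lemma}\label{lem:stage}
Let $j\in[k]$, $s\ge1$, and $t=(b+2)s$. One can compute four rounds that can be applied in succession to any $(s,j-1)$-unbreakable system so that in the resulting decomposition,
\begin{enumerate}
\item every torso is $(bt+1,j)$-unbreakable, and
\item every displayed set~$X$, other than the singletons and their complements, has order~$j$ and satisfies $|X|>t$ and $|U\setminus X|>t$.
\end{enumerate}
\end{lemma}

The second condition keeps the branch-width of torsos under control. We use a special case of the lemma on titanic sets~\cite{RS,HO}, and include its short proof.

\begin{lemma}\label{lem:safe}
Let $(U,f)$ have branch-width at most~$k$, let $s\ge1$, and let $Y\subseteq U$ satisfy $|Y|>3s$, $|U\setminus Y|\ge2$, and $f(Y)\le k$. If every subset of~$Y$ with more than~$s$ elements has order at least $f(Y)$, then the branch-width is still at most~$k$ after contracting~$Y$.
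\end{lemma}
\begin{proof}
In a branch-decomposition of width at most~$k$, take an edge~$e$ with more than~$s$ elements of~$Y$ on each side. Subdivide~$e$ and attach a new leaf~$y$ there. Keep the subtree spanned by $y$ and $U\setminus Y$, and suppress nodes of degree~2.

A displayed set avoiding~$y$ is now either $U\setminus Y$, or $Z\setminus Y$ for a formerly displayed set~$Z$ contained in one side of~$e$. In the second case $|Y\setminus Z|>s$, so~\eqref{eq:posi} gives
\[ f(Z\setminus Y)\le f(Z)+f(Y)-f(Y\setminus Z)\le k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $s_0=1$ and $s_j=b(b+2)s_{j-1}+1$. We show that $4j$ rounds lead from the star to a decomposition whose torsos are $(s_j,j)$-unbreakable and have branch-width at most~$k$. This holds for $j=0$, because non-empty proper subsets of~$V$ have positive rank.

For the induction step, apply Lemma~\ref{lem:stage} with $s=s_{j-1}$ to each current torso $(U,f)$. A new torso is obtained from $(U,f)$ by contracting disjoint sets~$Y$ of order~$j$ with $|Y|,|U\setminus Y|>3s$. By unbreakability, every subset of such a~$Y$ with more than~$s$ elements has order at least~$j$. This remains true after contracting sets disjoint from~$Y$. So we can contract the sets one at a time using Lemma~\ref{lem:safe}, and the new torso has branch-width at most~$k$.

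For $j=k$, each torso has at most $3s_k$ elements, since some cut of order at most~$k$ has at least a third of the elements on each side. One last round displays an optimal branch-decomposition of each torso: colours number the elements and specify one of the finitely many possible trees.

We have reached a branch-decomposition of width at most~$k$ by $4k+1$ rounds that depend only on~$k$. The encoding of the star is easy to transduce, and Lemma~\ref{lem:simulate} simulates each round.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stage}}\label{sec:stage}
We need two tools. By a \emph{lattice} we mean a non-empty family of sets closed under union and intersection.

\begin{lemma}\label{lem:chain}
Let $\Dc$ be a lattice of sets of order at most~$k$ in a system, defined by a local formula, possibly with parameters. Then a maximal chain of~$\Dc$ is defined by a local formula computable from the first one. It uses $b$ additional colours, whose values only matter on $\bigcup\Dc$.
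\end{lemma}
\begin{proof}
Let $D_0$ and~$D_1$ be the least and greatest members. For $x\in D_1\setminus D_0$, let $D(x)$ be the least member containing~$x$, and write $x\le y$ if $x\in D(y)$. This is a quasi-ordering, and the members of~$\Dc$ are exactly the unions of~$D_0$ with its down-closed sets. Every antichain is thus shattered by~$\Dc$. By Dilworth's theorem, $D_1\setminus D_0$ can be partitioned into chains $C_1,\dots,C_b$, some possibly empty, which we use as colours.

Define $x\preceq y$ by comparing the tuples $(|D(x)\cap C_i|)_{i\in[b]}$ and $(|D(y)\cap C_i|)_{i\in[b]}$ lexicographically. The sets $D(x)\cap C_i$ are initial segments of~$C_i$, so their sizes can be compared by testing inclusion. Hence $\preceq$ is definable. It is a total quasi-ordering extending~$\le$, in which $x$ and~$y$ are tied only if $D(x)=D(y)$. The set~$D_0$ and the sets $D_0\cup\{y:y\preceq x\}$ therefore form a chain in~$\Dc$. It is maximal because no member of~$\Dc$ separates tied elements.
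\end{proof}

A member of a family is \emph{strong} if it overlaps no other member. The second tool is the structure theorem for weakly partitive families~\cite{CHM}; see also~\cite{CGKKK}. We merge its linear and degenerate cases.

\begin{theorem}\label{thm:partitive}
Let $\Gc$ be a family of non-empty subsets of a finite set~$\Omega$, including $\Omega$ and all singletons. Suppose that $A\cap B$, $A\cup B$, and $A\setminus B$ are in~$\Gc$ whenever $A,B\in\Gc$ overlap. Let $A_1,\dots,A_m$ be the children of a node in the laminar family of strong members. Then either no union of at least two and at most $m-1$ of the~$A_i$ is in~$\Gc$, or they can be numbered so that $A_1\cup\dots\cup A_i\in\Gc$ for all $i\in[m]$.
\end{theorem}

Now fix $j,s,t$ and an $(s,j-1)$-unbreakable system $(U,f)$ as in Lemma~\ref{lem:stage}. Call~$X$ \emph{large} if $f(X)=j$ and $|X|,|U\setminus X|>t$. If there is no large set, the system is already $(t,j)$-unbreakable and we display nothing. Assume otherwise.

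\subsubsection*{First round: packing seeds}
Choose an inclusion-minimal large set~$R$ and mark it by a colour. Every subset of $U\setminus R$ with more than~$s$ elements has order at least~$j$. So for $X,Y\subseteq U\setminus R$ of order~$j$, inequalities~\eqref{eq:sub} and~\eqref{eq:posi} give:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} if $|X\cap Y|>s$, then $X\cap Y$ and $X\cup Y$ have order~$j$;
\item\label{U2} if $|X\setminus Y|>s$ and $|Y\setminus X|>s$, then both differences have order~$j$.
\end{enumerate}

A \emph{seed} is an inclusion-minimal large subset of $U\setminus R$. Seeds exist since $U\setminus R$ is large. A seed is \emph{short} if it has at most $2t$ elements, and \emph{long} otherwise. By~\ref{U1} and minimality, distinct seeds share at most~$t$ elements. If $X,Y$ are distinct long seeds, then $X\setminus Y$ is therefore large by~\ref{U2}, and so equals~$X$. Thus long seeds are pairwise disjoint. Extend them to a maximal family~$\Sc$ of pairwise disjoint seeds.

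\begin{claim}
The family~$\Sc$ is defined by a local formula using $4bt+1$ further colours.
\end{claim}
\begin{proof}
The long seeds are definable as they stand. For a short $S\in\Sc$, let $N(S)$ be the union of all short seeds~$Z$ with $|Z\cap S|>s$. Take a minimal collection $Z_1,\dots,Z_m$ of these covering $N(S)\setminus S$. Each~$Z_i$ has an element~$z_i$ outside~$S$ and outside the other members of the collection. Repeated use of~\ref{U1} shows that $S\cup\bigcup_{i\in I}Z_i$ has order~$j$ for all $I\subseteq[m]$. These sets shatter $\{z_1,\dots,z_m\}$, so $m\le b$ and $|N(S)\setminus S|\le2bt$.

Draw an arc from~$S$ to each other short member of~$\Sc$ meeting $N(S)$. Out-degrees are at most $2bt$, so this graph has a proper colouring with $4bt+1$ colours. Give the colour of~$S$ to all its elements. We show that every short seed~$Z$ contained in one colour class belongs to~$\Sc$, which proves the claim.

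If $|Z\cap S|>s$ for some short $S\in\Sc$, then $Z\subseteq N(S)$. The colouring forces $Z\subseteq S$, hence $Z=S$. Otherwise, as $|Z|>(b+2)s$, the set~$Z$ meets distinct short members $S_1,\dots,S_{b+1}$ of~$\Sc$, each in at most~$s$ elements. For every $I\subseteq[b+1]$, the set $Z\setminus\bigcup_{i\in I}S_i$ has more than~$s$ elements, and so does each $S_i\setminus Z$. By repeated use of~\ref{U2}, all the sets $Z\setminus\bigcup_{i\in I}S_i$ have order~$j$. They shatter a set of $b+1$ elements, a contradiction.
\end{proof}

Display $\Sc\cup\{R\}$. For each $S\in\Sc\cup\{R\}$, there is a torso formed by the elements of~$S$ and the contracted set $U\setminus S$. It is $(t,j)$-unbreakable, since no proper subset of~$S$ is large.

At most one other torso exists, in which $R$ and all members of~$\Sc$ are contracted. Call these contracted elements \emph{terminals}, and say that a set \emph{separates} if it contains a terminal and misses a terminal. This torso satisfies:
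\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} there are at least two terminals, each of order~$j$, and every separating set has order at least~$j$;
\item\label{T2} every set of order at most~$j$ without terminals has at most~$t$ elements.
\end{enumerate}
Here~\ref{T1} follows from unbreakability. A set violating~\ref{T2} would contain a seed that could be added to~$\Sc$.

A \emph{terminal system} is a system with terminals satisfying~\ref{T1} and~\ref{T2}. Its separating sets of order~$j$ are \emph{tight}. For tight sets $X,Y$, inequalities~\eqref{eq:sub} and~\eqref{eq:posi} give:
\begin{enumerate}[label=(T\arabic*),start=3]
\item\label{T3} if $X\cap Y$ contains a terminal and $X\cup Y$ misses one, both are tight;
\item\label{T4} if $X\setminus Y$ and $Y\setminus X$ each contain a terminal, both are tight.
\end{enumerate}
If we display tight sets in a terminal system, each torso is again a terminal system, whose terminals are the elements containing an old terminal.

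The remaining rounds only display tight sets. Such a set contains one member of $\Sc\cup\{R\}$ and avoids another, so it is large in the original system. This gives condition~(2) of Lemma~\ref{lem:stage}. In each round below, $(U,f)$ denotes the terminal system being processed, and its set~$\Theta$ of terminals is marked by a colour. We call it \emph{prime} if every tight set contains exactly one terminal or misses exactly one. This is automatic when $|\Theta|\le3$.

\subsubsection*{Second round: strong traces}
Mark a terminal~$r$, and let~$\Gc$ be the family of \emph{traces} $X\cap\Theta$ of tight sets~$X$ avoiding~$r$. By~\ref{T1}, \ref{T3}, and~\ref{T4}, it satisfies the hypotheses of Theorem~\ref{thm:partitive} with $\Omega=\Theta\setminus\{r\}$.

By~\ref{T3}, each $A\in\Gc$ is the trace of a least tight set~$\hat A$. If $A\subseteq B$, then $\hat A\cap\hat B$ is tight with trace~$A$, so $\hat A\subseteq\hat B$. If $A,B$ are disjoint, then $\hat A\setminus\hat B$ is tight with trace~$A$, so $\hat A,\hat B$ are disjoint. We can thus display the sets~$\hat A$ for all strong $A\in\Gc$, and this family is defined by a local formula. (Least representatives of strong separations are also used in~\cite{Kal,Sie}.)

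There may be a torso with just the two terminals~$r$ and~$\hat\Omega$. Every other torso comes from a strong set~$A$ with children $A_1,\dots,A_m$, and has terminals $\hat A_1,\dots,\hat A_m$ and $U\setminus\hat A$. If a union~$B$ of some of the~$A_i$ is in~$\Gc$, then the previous paragraph shows that $\hat B$ is a tight set of this torso. Conversely, a tight set of the torso contained in~$\hat A$ has its trace in~$\Gc$.

By Theorem~\ref{thm:partitive}, each torso is therefore prime, or its terminals can be listed as $a_1,\dots,a_m,r'$ so that every $\{a_1,\dots,a_i\}$ is the trace of a tight set.

\subsubsection*{Third round: making all torsos prime}
Leave prime torsos unchanged. In any other torso, the tight sets containing~$a_1$ and avoiding~$r'$ form a lattice by~\ref{T3}. Use Lemma~\ref{lem:chain} to display a maximal chain
\[ \{a_1\}=X_0\subsetneq\dots\subsetneq X_p=U\setminus\{r'\}.\]
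Suppose that $X_{i+1}\setminus X_i$ contains terminals $a_u,a_v$ with $u<v$. For a tight set~$Y$ with trace $\{a_1,\dots,a_u\}$, the set $(X_i\cup Y)\cap X_{i+1}$ lies strictly between $X_i$ and~$X_{i+1}$, contradicting maximality. So each new torso has at most three terminals, and is prime.

\subsubsection*{Fourth round: isolating terminals}
Consider a prime terminal system. For $a\in\Theta$, let $\Dc_a$ be the lattice of tight sets with trace~$\{a\}$. Its least member is~$\{a\}$; let~$M_a$ be its greatest.

If $|\Theta|=2$, display a maximal chain of~$\Dc_a$ for one terminal~$a$. Each new torso lies between two consecutive sets of the chain. It has two terminals, and by maximality its only tight sets are these terminals and their complements. By~\ref{T2}, it is $(t,j)$-unbreakable.

Suppose $|\Theta|\ge3$. Repeated use of~\ref{T4} gives
\begin{equation}\label{eq:private}
M_a\setminus\bigcup_{c\in I}M_c\in\Dc_a\qquad\text{for all }I\subseteq\Theta\setminus\{a\}.
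\end{equation}
Let $M'_a$ be this set for $I=\Theta\setminus\{a\}$. The sets~$M'_a$ are pairwise disjoint and definable from~$a$. We claim that $|M_a\setminus M'_a|\le bt$.

For $c\ne a$, the set $M_a\cup M_c$ misses a third terminal, so $f(M_a\cap M_c)\le j$ by~\eqref{eq:sub}. Hence $|M_a\cap M_c|\le t$ by~\ref{T2}. Take a minimal cover of $M_a\setminus M'_a$ by such intersections, and in each of them an element covered only once. The sets in~\eqref{eq:private} shatter these elements, so the cover has at most~$b$ members. The claim follows.

Now display, for all $a\in\Theta$ at once, a maximal chain of the lattice $\{X\in\Dc_a:X\subseteq M'_a\}$. The colourings required by Lemma~\ref{lem:chain} concern disjoint sets, so a single round does this. As before, torsos between consecutive sets of a chain are $(t,j)$-unbreakable.

In the one remaining torso, all sets~$M'_a$ are contracted. By primality, a set of order at most~$j$ there has at most one terminal, after passing to its complement if necessary. If it has none, it has at most~$t$ elements. If it has the terminal~$M'_a$, it is contained in~$M_a$, and so has at most $bt+1$ elements. Thus all torsos are $(bt+1,j)$-unbreakable, and Lemma~\ref{lem:stage} is proved.\qed

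\section{Reaching the optimal clique-width}\label{sec:optimal}
A \emph{factor} of a hierarchy~$\Hc$ is a set $A'\setminus A$ with $A'\in\Hc$, $A\in\Hc\cup\{\emptyset\}$, and $A\subsetneq A'$. We first adapt an optimal hierarchy to the one from Theorem~\ref{thm:rank}, in the following sense, and then define it by a formula.

\begin{lemma}\label{lem:dealt}
Given~$k$, one can compute~$N$ with the following property. Let~$\Lc$ be a hierarchy whose members have rank at most~$k$. If $T$ has a hierarchy of width at most~$k$, then it has such a hierarchy~$\Hc$ for which every member of~$\Lc$ is a disjoint union of at most~$N$ factors of~$\Hc$. If the initial hierarchy is linear, $\Hc$ can be chosen linear.
\end{lemma}

\subsection{Dealternation}
It is enough to treat one cut at a time.

\begin{lemma}\label{lem:local}
Given~$k$, one can compute~$N$ with the following property. Let $V=X\uplus Y$ with $X,Y$ non-empty and $\rk(X)\le k$, and let~$\Hc$ be a hierarchy of width at most~$k$. There is a hierarchy~$\Hc'$ of width at most~$k$, linear if $\Hc$ is, such that
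\begin{enumerate}
\item $X$ is a disjoint union of at most~$N$ factors of~$\Hc'$, and
\item every factor of~$\Hc$ contained in~$X$ or in~$Y$ is a factor of~$\Hc'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dealt}]
Apply Lemma~\ref{lem:local} to the members $X\ne V$ of~$\Lc$ in order of increasing size. A member treated before~$X$ is contained in~$X$ or in $V\setminus X$, so its factors survive the step for~$X$. The set~$V$ is always a factor.
\end{proof}

The rest of this subsection proves Lemma~\ref{lem:local}. Call a set \emph{pure} if it is contained in~$X$ or in~$Y$, and \emph{mixed} otherwise.

The union of two intersecting factors is a factor. Indeed, write them as $A'\setminus A$ and $B'\setminus B$ with $B'\subseteq A'$. Either $A$ is disjoint from~$B'$ and the union is $A'\setminus A$, or $A\subsetneq B'$ and the union is $A'\setminus(A\cap B)$. Hence the maximal pure factors, which we call \emph{blocks}, partition~$V$. We want to make the number of blocks bounded. A member of~$\Hc$ is \emph{clean} if it is mixed and is a union of blocks. Note that $V$ is clean.

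\begin{claim}\label{cl:depth}
If $Z$ is clean and every chain of clean subsets of~$Z$ has at most~$\ell$ members, then $Z$ contains at most~$2^\ell$ blocks.
\end{claim}
\begin{proof}
We show that $Z$ splits into two sets, each of which is clean or a block; the claim follows by induction. Any factor inside~$Z$ can be written as $A'\setminus A$ with $A'\subseteq Z$. If it meets both children of~$Z$, it contains one of them. So if both children are mixed, both are clean.

Otherwise, a pure child lies in a block $F=A'\setminus A$ with $A'\subseteq Z$. Then $Z\setminus F$ is either~$A$ or the other child. It is thus a member of~$\Hc$ and a union of blocks, so it is clean or a single block.
\end{proof}

To shorten chains of clean sets, we separate the contributions of~$X$ and~$Y$ to~$\mu$. Call the classes of~$X$ and the classes of~$Y$ \emph{types}. The \emph{state} of a set $Z\subseteq V$ records
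\begin{itemize}
\item the types contained in~$Z$, and
\item the pairs of types $\sigma\subseteq X$, $\tau\subseteq Y$ such that some class of~$Z$ meets both.
\end{itemize}
Both lists can only grow with~$Z$. A set lying between two sets with the same state thus has that state too. There are at most~$2^k$ types on each side, so at most $(2^k+1)^2$ states occur along a chain.

Let $\alpha(Z)$ be the number of classes of~$Z$ meeting~$X$, and let $\beta(Z)=\mu(Z)-\alpha(Z)$.

\begin{claim}\label{cl:additive}
Among sets~$Z$ with a given state, $\alpha(Z)$ depends only on $Z\cap X$, and $\beta(Z)$ depends only on $Z\cap Y$.
\end{claim}
\begin{proof}
Call a type \emph{open} if it is not contained in~$Z$; the state determines which types are open. Two vertices of $Z\cap X$ are in the same class of~$Z$ exactly when they have the same out-neighbours in $X\setminus Z$ and are oriented alike towards every open type of~$Y$. This proves the statement for~$\alpha$. Symmetrically, the number of classes meeting~$Y$ depends only on $Z\cap Y$.

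It remains to see that the state determines the number of classes meeting both~$X$ and~$Y$. A class meeting $\sigma\subseteq X$ and $\tau\subseteq Y$ is oriented towards $Y\setminus Z$ as $\sigma$ is, and towards $X\setminus Z$ as $\tau$ is. So classes witnessing the pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ coincide exactly when $\sigma,\sigma'$ agree on all open types of~$Y$ and $\tau,\tau'$ agree on all open types of~$X$. This depends only on the state.
\end{proof}

\begin{claim}\label{cl:sort}
Let $Z\subsetneq Z'$ be clean sets with the same state and with at least two clean sets strictly between them. Suppose that
\[ \beta(Z)\le\beta(C)\quad\text{and}\quad\alpha(Z')\le\alpha(C)\qquad\text{for all clean $C$ with }Z\subseteq C\subseteq Z',\]
or that this holds with $\alpha$ and~$\beta$ exchanged. Then there is a hierarchy of width at most~$k$, linear if $\Hc$ is, which has fewer blocks and in which all pure factors of~$\Hc$ are still factors.
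\end{claim}
\begin{proof}
We only use $\mu=\alpha+\beta$ and Claim~\ref{cl:additive}, so by symmetry we may assume the displayed inequalities. Let $Z=Z_0\subsetneq\dots\subsetneq Z_m=Z'$ be all members of~$\Hc$ between $Z$ and~$Z'$, and let $W_i=Z_i\setminus Z_{i-1}\in\Hc$. We rebuild $Z'$ from~$Z$ by adding the vertices of~$X$ first, and those of~$Y$ afterwards.

Precisely, remove $Z_1,\dots,Z_{m-1}$. Replace each member $W\subseteq Z'\setminus Z$ by the non-empty sets among $W\cap X$ and $W\cap Y$. Finally, for $0\le i\le m$, add
\[ P_i=Z\cup(Z_i\cap X)\qquad\text{and}\qquad Q_i=P_m\cup(Z_i\cap Y).\]
The result is a hierarchy. Its new pairs of siblings are restrictions to~$X$ or to~$Y$ of old pairs inside some~$W_i$, together with the pairs $(P_{i-1},W_i\cap X)$ and $(Q_{i-1},W_i\cap Y)$, whenever both sets are non-empty. If $\Hc$ is linear, all~$W_i$ are singletons because $|Z|\ge2$, so the result is linear.

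\emph{Width.} A set $W\subseteq Z'\setminus Z$ contains no type, since $Z$ and~$Z'$ have the same state. So any vertex of $W\cap Y$ can be replaced by a vertex of the same type outside~$W$, which distinguishes the same vertices of $W\cap X$. Hence $\mu(W\cap X)\le\mu(W)$, and likewise $\mu(W\cap Y)\le\mu(W)$. This settles the pairs inside each~$W_i$.

Since $\mu(Z_{i-1})+\mu(W_i)\le k$, it remains to prove $\mu(P_{i-1})\le\mu(Z_{i-1})$ when $W_i$ meets~$X$, and $\mu(Q_{i-1})\le\mu(Z_{i-1})$ when $W_i$ meets~$Y$. All these sets have the state of~$Z$, so Claim~\ref{cl:additive} gives
\[ \mu(P_{i-1})=\alpha(Z_{i-1})+\beta(Z),\qquad\mu(Q_{i-1})=\alpha(Z')+\beta(Z_{i-1}).\]
If $Z_{i-1}$ is clean, both inequalities follow from the hypothesis.

In general, if $Z_g$ is not clean, a block $A'\setminus A$ meets both $Z_g$ and its complement. This block avoids the clean set~$Z$, so $Z\subseteq A\subsetneq Z_g\subsetneq A'$, and the block contains $W_g\cup W_{g+1}$. Now suppose $Z_{i-1}$ is not clean, and let~$Z_h$ be the last clean set before it. Then $W_{h+1},\dots,W_i$ lie in a single block. If $W_i$ meets~$X$, this block is inside~$X$, and $\beta(Z_{i-1})=\beta(Z_h)\ge\beta(Z)$. If $W_i$ meets~$Y$, then similarly $\alpha(Z_{i-1})=\alpha(Z_h)\ge\alpha(Z')$. The required inequality holds in both cases.

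\emph{Factors.} A pure factor $F=A'\setminus A$ lies within a block, hence within $Z$, $Z'\setminus Z$, or $V\setminus Z'$. In the last case, $A$ and~$A'$ are unchanged. In the first, $F=(A'\cap Z)\setminus(A\cap Z)$ is a factor of the unchanged hierarchy below~$Z$.

In the middle case, we may assume $A'\subseteq Z'$ by intersecting both sets with~$Z'$. If $A'$ avoids~$Z$, restricting $A$ and~$A'$ to the side containing~$F$ shows that $F$ is still a factor. Otherwise $F=Z_i\setminus Z_h$ for some $h<i$, which equals $P_i\setminus P_h$ or $Q_i\setminus Q_h$.

Finally, $Z'\setminus Z$ consisted of at least three blocks, and is now covered by at most two pure factors, namely $P_m\setminus Z$ and $Z'\setminus P_m$. All other blocks remain pure factors, so the number of blocks has decreased.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Apply Claim~\ref{cl:sort} for as long as possible, and call the result~$\Hc'$. Condition~(2) holds. Consider a maximal chain of clean sets of~$\Hc'$, and an interval~$I$ of it on which the state is constant. Choose $C\in I$ minimising~$\beta$. As Claim~\ref{cl:sort} no longer applies, every set minimising~$\alpha$ on~$I$ is within two positions of~$C$. Removing these at most five positions leaves at most two intervals, on each of which $\alpha$ takes fewer values than on~$I$.

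By induction, $|I|\le5(2^r-1)$ if $\alpha$ takes at most~$r$ values on~$I$. On clean sets, $\alpha$ takes values in~$[k]$. The whole chain thus has at most $\ell=5\cdot2^k(2^k+1)^2$ members. By Claim~\ref{cl:depth}, there are at most $N=2^\ell$ blocks, and $X$ is a union of blocks.
\end{proof}

\subsection{Defining one hierarchy inside another}
For a hierarchy~$\Hc$, let $\rho_\Hc(x,y,z)$ mean that every member containing $x$ and~$y$ contains~$z$. The members of~$\Hc$ are exactly the sets $\{z:\rho_\Hc(x,y,z)\}$ for $x,y\in V$. The next lemma is a standard compositionality argument; compare~\cite{BP22,BO}.

\begin{lemma}\label{lem:transfer}
Given~$N$, one can compute an \fo transduction that produces $(T,\Lc)$ extended with~$\rho_\Hc$ from $(T,\Lc)$, whenever $\Lc$ and~$\Hc$ are hierarchies and every member of~$\Lc$ is a disjoint union of at most~$N$ factors of~$\Hc$.
\end{lemma}
\begin{proof}
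We first observe:
\begin{itemize}
\item[$(*)$] The value of~$\rho_\Hc$ does not change when one argument is moved within a factor containing neither of the other two arguments.
\end{itemize}
Suppose that $M\in\Hc$ contains $x,y$ but not~$z$, and that one argument moves within $F=A'\setminus A$. If $M$ contains or avoids~$F$, it remains a witness that $\rho_\Hc$ fails. We cannot have $M\subseteq F$, as $M$ contains two of the arguments. The only other possibility is $A\subseteq M\subseteq A'$. Then $A$ and~$A'$ both agree with~$M$ outside~$F$, and one of them is a witness. This proves~$(*)$.

For $X\in\Lc$, consider partial assignments of the variables $x,y,z$ to vertices of~$X$. Call two of them \emph{$X$-equivalent} if they have the same domain and give $\rho_\Hc$ the same value under every assignment of the remaining variables in $V\setminus X$. We claim that the number of equivalence classes is bounded in terms of~$N$. This is trivial for domains of size zero or three.

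Fix a partition of~$X$ into at most~$N$ factors. If one variable is assigned, or two are assigned to different factors, these factors determine the equivalence class by~$(*)$. If two are assigned to the same factor $A'\setminus A$, the third lies in~$A$ or in $V\setminus A'$, each of which is a factor or empty. By~$(*)$, the factor and at most two truth values then determine the equivalence class.

If $X$ has children $X_1,X_2$, the $X$-equivalence class of an assignment is determined by the equivalence classes of its parts in $X_1$ and~$X_2$, as we can exchange these parts one at a time. Number the equivalence classes at each node, and guess labels giving an ordering of its children and the finite table of this dependence. Label the leaves with the numbers of their assignments, and the root with the numbers of the total assignments satisfying~$\rho_\Hc$. A fixed bottom-up automaton now evaluates~$\rho_\Hc$ on the labelled tree with $x,y,z$ marked. So $\rho_\Hc$ is \mso definable, and Theorem~\ref{thm:colcombet} concludes.
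\end{proof}

\section{Definable decompositions and the need for counting}\label{sec:final}
\subsection{Transducing clique-decompositions}
We can now prove the first two results together.

\mainthm*
\fothm*

\begin{proof}
Let $T$ have clique-width, and hence rank-width, at most~$k$. Theorem~\ref{thm:rank} produces $(T,\Lc)$ for a hierarchy~$\Lc$ whose members have rank at most~$k$. Lemmas~\ref{lem:cw} and~\ref{lem:dealt} give a hierarchy~$\Hc$ of width at most~$k$ to which Lemma~\ref{lem:transfer} applies. We thus obtain the relation~$\rho_\Hc$, which defines~$\Hc$. Its members have rank at most~$k$ by~\eqref{eq:rk-mu}, so Lemma~\ref{lem:tree} produces $(T,\Hc)$. By Lemma~\ref{lem:cw}, we can guess labels making this tree a clique-decomposition of~$T$ of width at most~$k$.

It remains to discard wrong guesses, as in~\cite{GGK}. An \fo sentence checks that the structure obtained is a properly labelled binary tree whose leaves are the input vertices. The edge relation built by such a tree is \mso definable in it~\cite{CE}. We compute this relation by Theorem~\ref{thm:colcombet} and check that it equals~$E$. All remaining outputs are correct, which gives~$\Phi$.

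If $T$ contains no copy of~$\Delta_d$, the \fo versions of Theorem~\ref{thm:rank} and Lemma~\ref{lem:tree} give~$\Phi'$. If $T$ has linear clique-width at most~$k$, these versions apply with $d=k$ by Lemma~\ref{lem:linear-free}, and Lemma~\ref{lem:dealt} lets us choose~$\Hc$ linear. Adding a check that the output is linear gives~$\Phi''$.
\end{proof}

Guessing an ordering of the two children of each node defines an ordering of the leaves. Hence \foc transductions yield linear orderings on all tournaments of bounded clique-width.

\begin{remark}
The first part of Theorem~\ref{thm:fo} covers classes of unbounded linear clique-width. Let $G_0=\Delta_0$ and $G_{n+1}=\Delta(G_n,G_n,\Delta_0)$. These tournaments have clique-width at most~3. They contain no~$\Delta_2$, by induction, since $\Delta_2$ is strongly connected and remains so after deleting any vertex. On the other hand, the modules of~$G_n$ with at least two vertices are the nested copies of $G_1,\dots,G_n$, and each has a vertex lying in no smaller one. So an \mso transduction obtains all complete binary trees from the~$G_n$, which rules out bounded linear clique-width~\cite{CE}.
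\end{remark}

\subsection{Application to definable properties}
For the lower bound, fix a finite set of colours. The \emph{$q$-type} of a coloured tournament, possibly with one distinguished vertex, is the set of \fo formulas of quantifier rank at most~$q$ that it satisfies. We use standard consequences of Ehrenfeucht--Fra\"iss\'e games~\cite{Lib}. There are finitely many $q$-types. The $q$-type of $\Delta(A,B,C)$ is determined by those of $A,B,C$, also when one of them has a distinguished vertex. The $(q+1)$-type of~$G$ is determined by the set of $q$-types of the pairs $(G,x)$.

A \emph{tower} of height~$n$ is a family of non-empty coloured tournaments~$G_u$, indexed by words over $\{0,1,2\}$ of length at most~$n$, with $G_u=\Delta(G_{u0},G_{u1},G_{u2})$ when $|u|<n$. If $|u|+m\le n$, the~$G_{uw}$ with $|w|\le m$ form a \emph{subtower} of height~$m$.

\begin{lemma}\label{lem:tower}
For all $q,m$, every sufficiently high tower has a subtower of height~$m$ whose members all have the same $q$-type.
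\end{lemma}
\begin{proof}
We use induction on~$q$, the case $q=0$ being trivial. Let~$p$ be the number of $q$-types with a distinguished vertex, and let $n=2^q$. By induction, pass to a tower of height $n+pm$ whose members all have the $q$-type of one tournament~$K$. Let $S(u)$ be the set of $q$-types of the pairs $(G_u,x)$.

Let $F$ map the $q$-type of $(G,x)$ to that of $(\Delta(G,K,K),x)$. As $\Delta$ is invariant under cyclic shifts of its arguments, the same map applies to all three parts:
\begin{equation}\label{eq:tower}
S(u)=F\bigl(S(u0)\cup S(u1)\cup S(u2)\bigr)\qquad\text{for }|u|<n+pm.
\end{equation}

We claim that $F^{n+1}=F^n$. Each application of~$F$ surrounds~$G$ with a new layer made of two copies of~$K$. An edge between a layer and anything inside it is determined by which of the two copies contains its outer end. Linear orders of lengths~$n$ and $n+1$ have the same $q$-type. Duplicator therefore wins the $q$-round game between $n$ and $n+1$ layers. She plays the identity on~$G$, chooses layers by her strategy on the linear orders, and copies moves within a layer. This proves the claim.

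By~\eqref{eq:tower}, for $|u|\le pm$ the set $S(u)$ lies in the image of~$F^n$, which $F$ fixes pointwise. Hence $S(u)=S(u0)\cup S(u1)\cup S(u2)$ for $|u|<pm$. Start at the empty word, and whenever a descendant at distance at most~$m$ has a strictly smaller set~$S$, move to it. These sets are non-empty, so we stop after at most $p-1$ moves. We then have a subtower of height~$m$ on which $S$, and hence the $(q+1)$-type, is constant.
\end{proof}

\dichotomy*

\begin{proof}
Since $\Cc$ is hereditary, (1) implies~(2) by Theorem~\ref{thm:fo}. Since it has bounded clique-width, (2) implies~(3). We saw above how to order the leaves of a decomposition, so (3) implies~(4).

Assume~(3), and let~$\phi$ be a \cmso sentence. The clique-decompositions of width at most~$k'$ that build a model of~$\phi$ form a regular tree language~\cite{CE}. It is \emso definable, by guessing the run of an automaton. Backwards translation gives~(5).

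Clearly (5) implies~(6). So does~(4), by backwards translation, because even length is \emso definable on linear orders.

To see that (6) implies~(1), suppose that $\Cc$ contains every~$\Delta_d$, and that $\exists X_1\dots\exists X_r\,\psi$ defines even size over~$\Cc$, where $\psi$ has quantifier rank~$q$. Let~$n$ be large enough for Lemma~\ref{lem:tower} with $m=1$ and colours $X_1,\dots,X_r$.

Assign parities to the words of length at most~$n$ as follows. The empty word is even; $u0$ has the parity of~$u$, while $u1$ and~$u2$ have the opposite parity. For $|u|=n$, let $G_u$ have one vertex if $u$ is odd, and two if $u$ is even. In the resulting tower, the size of every~$G_u$ has the parity of~$u$. The tournament~$G$ at the root has even size and embeds in~$\Delta_{n+1}$, so it has a colouring satisfying~$\psi$.

By Lemma~\ref{lem:tower}, some $G_{u0}$ and~$G_{u1}$ have the same $q$-type in this colouring. Replace $G_{u0}$ by a copy of~$G_{u1}$. The resulting coloured tournament has the same $q$-type as~$G$, so it satisfies~$\psi$. It still embeds in~$\Delta_{n+1}$, so it belongs to~$\Cc$. But its size is odd, a contradiction.
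\end{proof}

Finally, the proof of~(5) also works with the transduction of Theorem~\ref{thm:main}. On all tournaments of clique-width at most~$k$, every \cmso sentence is thus equivalent to a sentence $\exists X_1\dots\exists X_r\,\psi$ with $\psi$ in \foc.

\begin{thebibliography}{99}
\bibitem{BK} H.~L. Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21, 1996.
\bibitem{Boj23} M.~Boja\'nczyk. The category of MSO transductions. arXiv:2305.18039, 2023.
\bibitem{BGP} M.~Boja\'nczyk, M.~Grohe, and Mi.~Pilipczuk. Definable decompositions for graphs of bounded linear cliquewidth. In \emph{LICS}, 2018.
\bibitem{BO} M.~Boja\'nczyk and P.~Ohlmann. Rank-decreasing transductions. In \emph{LICS}, 2024.
\bibitem{BP16} M.~Boja\'nczyk and Mi.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{LICS}, 2016.
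\bibitem{BP22} M.~Boja\'nczyk and Mi.~Pilipczuk. Optimizing tree decompositions in MSO. \emph{Log. Methods Comput. Sci.} 18, 2022.
\bibitem{lowrank} M.~Boja\'nczyk, Mi.~Pilipczuk, W.~Przybyszewski, M.~Soko\l owski, and G.~Stamoulis. Low rank MSO. arXiv:2502.08476, 2025.
\bibitem{CGKKK} R.~Campbell, B.~Guillon, M.~M. Kant\'e, E.~J. Kim, and N.~K\"ohler. CMSO-transductions for tree-like graph decompositions. arXiv:2412.04970, 2024.
\bibitem{CHM} M.~Chein, M.~Habib, and M.~C. Maurer. Partitive hypergraphs. \emph{Discrete Math.} 37, 1981.
\bibitem{Col} T.~Colcombet. A combinatorial theorem for trees. In \emph{ICALP}, 2007.
\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
\bibitem{CO} B.~Courcelle and S.~Olariu. Upper bounds to the clique width of graphs. \emph{Discrete Appl. Math.} 101, 2000.
\bibitem{GGK} C.~Geniet, F.~Ghasemi, and M.~M. Kant\'e. Transducing linear decompositions of tournaments. arXiv:2601.02999, 2026.
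\bibitem{HO} P.~Hlin\v{e}n\'y and S.~Oum. Finding branch-decompositions and rank-decompositions. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{Kal} A.~Kalampakas. Recognizability equals CMSO-definability for graphs of rank-width at most two. arXiv:2607.10594, 2026.
\bibitem{KR} M.~M. Kant\'e and M.~Rao. The rank-width of edge-coloured graphs. \emph{Theory Comput. Syst.} 52, 2013.
\bibitem{KO} T.~Korhonen and S.~Oum. Branch-width of connectivity functions is fixed-parameter tractable. arXiv:2601.04756, 2026.
\bibitem{KS} T.~Korhonen and M.~Soko\l owski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. arXiv:2402.12364, 2024.
\bibitem{Lib} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.
\bibitem{OS} S.~Oum and M.~Soko\l owski. Polynomial-size encoding of all cuts of small value in integer-valued symmetric submodular functions. arXiv:2603.10710, 2026.
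\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{Sie} S.~Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.
\end{thebibliography}

\end{document}
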